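\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\dpr}{\mathrm{dp\text{-}rk}}
\newcommand{\adrk}{\mathrm{aD\text{-}rk}}
\newcommand{\UU}{\mathbb U}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\bk}{\mathbf k}
\newcommand{\sub}{\subseteq}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The infinitesimal subgroup of a group of finite dp-rank}
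\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halevi, Hasson and Peterzil attached four commuting infinitesimal subgroups to each group interpretable in a $V$-minimal, power bounded $T$-convex or $p$-adically closed field. We prove a form of their theorem for every group $G$ of finite dp-rank in an NIP structure. Each definable set $D$ determines a type-definable subgroup $\nu_D(G)$, foreign sets give commuting subgroups, and every $\nu_D(G)$ is an almost direct product of members of one canonical finite list. It follows that the four subgroups exist in every dp-minimal expansion of a valued field, and that any two of them coincide or commute. For algebraically closed valued fields the original theorem holds unchanged in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

We study infinitesimal subgroups of groups of finite dp-rank. The starting point is the main theorem of Halevi, Hasson and Peterzil \cite[Theorem 1]{HHP}, which builds on \cite{HHPfields,HHPgroups}. It concerns an infinite group $G$ interpretable in a $V$-minimal, power bounded $T$-convex or $p$-adically closed field. Such a field has four \emph{distinguished sorts}: the field $K$, the value group $\Gamma$, the residue field $\bk$, and the quotient $K/\CO$ by the valuation ring.

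A definable set is \emph{almost strongly internal} to $D$ if it has a definable finite-to-one map to a power of $D$, and $\adrk(G)$ is the largest dp-rank of such a subset of $G$. For each distinguished sort $D$, the theorem provides a least type-definable subgroup that is almost strongly internal to $D$ and has dp-rank $\adrk(G)$. It also asserts that these four groups generate an infinite group, which is their direct product. The proof relies on the geometry of each sort in each of the three families of fields, all of characteristic $0$.

We show that no valued field is needed. For an arbitrary definable set $D$ we replace $\adrk$ by a rank $r_D$. Roughly, $r_D(X)$ is the largest $n$ such that part of $X$ is in definable finite-to-finite correspondence with a subset of $D^n$ containing a product of $n$ infinite sets (Definition \ref{D:charts}). Two sets are \emph{foreign} if there is no infinite definable finite-to-finite correspondence between their powers. A product of subgroups is \emph{almost direct} if the factors commute and the multiplication map has finite kernel. As in \cite{HHP}, type-definable subgroups are given by partial types over the ground model, and are evaluated in a large elementary extension.

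Our main result is the following.

\begin{introtheorem}\label{T:main}
Let $G$ be an infinite group of finite dp-rank, interpretable in an $\aleph_0$-saturated NIP structure.
\begin{enumerate}
\item For every interpretable set $D$ there is a least type-definable subgroup $\nu_D(G)$ satisfying $r_D(\nu_D(G))=r_D(G)$. It lies in a definable set that is in finite-to-finite correspondence with a subset of a power of $D$.
\item If $D_1,\dots,D_l$ are pairwise foreign, then $\nu_{D_1\sqcup\dots\sqcup D_l}(G)$ is the almost direct product of the groups $\nu_{D_i}(G)$.
\item The family of all groups $\nu_D(G)$ has finitely many minimal non-trivial members $\mu_1,\dots,\mu_k$, where $1\le k\le\dpr(G)$. Their product $\nu(G)$ is infinite and almost direct, and every $\nu_D(G)$ is the product of some of the $\mu_i$.
\item The group $\nu(G)$ is the least type-definable subgroup $H$ such that every infinite definable subset of $G$ meets some right coset of $H$ in an infinite set.
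\end{enumerate}
\end{introtheorem}

The proof is completed in Section \ref{S:main}. The constructions are functorial for all definable homomorphisms (Corollary \ref{C:formal}). The word ``almost'' cannot be dropped (Example \ref{E:central}).

For a distinguished sort, $r_D(G)$ turns out to equal $\adrk(G)$. This gives a result on valued fields in which dp-minimality is the only hypothesis.

\begin{introtheorem}\label{T:valued}
Let $\CK$ be an $\aleph_0$-saturated dp-minimal expansion of a non-trivially valued field, of any characteristic, and let $G$ be an infinite interpretable group.
\begin{enumerate}
\item For each distinguished sort $D$, the group $\nu_D(G)$ is the least type-definable subgroup that is almost strongly internal to $D$ and has dp-rank $\adrk(G)$.
\item Any two of these four groups coincide or commute. The group they generate is type-definable, and is the almost direct product of the distinct ones.
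\item This product is direct if the theory of $\CK$ is weakly o-minimal, in particular if $\CK$ is any $T$-convex field.
\item If $\CK$ is a pure algebraically closed valued field, of any characteristic and residue characteristic, then the infinite group $\nu(G)$ is the internal direct product
\[\nu_K(G)\times\nu_\Gamma(G)\times\nu_{K/\CO}(G)\times\nu_{\bk}(G).\]
\end{enumerate}
\end{introtheorem}

The literal statement of \cite[Theorem 1]{HHP} is false for general dp-minimal valued fields. Two of the four groups can be equal and non-abelian, and all four can be trivial (Example \ref{E:valued}). We leave one point undecided, namely whether the finite kernel in Theorem \ref{T:valued}(2) is always trivial. It is trivial in cases (3) and (4), and in the cases treated in \cite{HHP}.

Two further results may be of independent interest. Over a model, algebraically independent tuples in any dp-minimal group have full dp-rank (Proposition \ref{P:algebraic}). In the last section we answer the finite index part of the question on subgroups posed in \cite[\S7.2]{HHP}.

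\subsection*{Previous work}
Besides \cite{HHP}, the closest work is Johnson's construction of the additive infinitesimals of a field of finite dp-rank \cite{Jmin,Jfin}, which uses commutativity and elimination of $\exists^\infty$. We borrow several ideas from it. These are the notions of broad set (going back to Simon \cite{Sdp}) and heavy set, the splitting argument behind Lemma \ref{L:split}, and the use of Morley sequences and counting in Lemmas \ref{L:count} and \ref{L:absorb}. The description of $\nu_D$ by the sets $XX^{-1}$ is in \cite[\S4]{HHP} for the fields considered there. Proposition \ref{P:algebraic} was known for tame uniform structures \cite{SW} and for the distinguished sorts of \cite{HHPgroups}. For recent work on definable groups under topological or valuation-theoretic hypotheses, see \cite{Jt,GHM}.

\section{Background and preliminaries}

\subsection{Notation and conventions}
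We fix an $\aleph_0$-saturated NIP structure $M=M^{\mathrm{eq}}$ in a language $\mathcal L$, and a monster model $\UU\succ M$. Interpretable sets are called definable, and are identified with their sets of $\UU$-points. Parameter sets and models are small. From now on ``definable'' allows parameters from $\UU$; in the introduction it meant $M$-definable. The letter $G$ denotes an $M$-definable group of finite dp-rank, and $D,E,D_i$ denote $M$-definable sets.

By saturation, a countable tuple can be sent into $M$ by an automorphism fixing a given finite subset of $M$. We call this \emph{moving it into $M$}. The parameters of the $M$-definable objects under discussion are always kept fixed.

We refer to \cite{Sbook} for NIP and dp-rank. We use that dp-rank is subadditive, that it is preserved by interalgebraicity, and that the rank of an $A$-type-definable set is the supremum of the ranks of its points over $A$. We also use the following three results.

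\begin{fact}\label{F:nip}
\begin{enumerate}
\item \textup{(Sauer--Shelah)} The number of traces of a definable family on a finite set is bounded by a polynomial in the size of the set.
\item \textup{(Baldwin--Saxl)} For a definable family of subgroups there is $d$ such that each finite intersection of members equals the intersection of at most $d$ of them.
\item \cite[\S3.2]{CK} Every type over $M$ has a global $M$-invariant extension $p$ such that $\tp(B/Mc)$ does not fork over $M$ whenever $B\supseteq M$ and $c\models p|B$.
\end{enumerate}
\end{fact}

\subsection{Broad sets}
A \emph{grid} is a product $I_1\times\dots\times I_n$ of infinite sets, called its \emph{rows}. An \emph{$s$-grid} is a product of $n$ sets of size $s$. A set of $n$-tuples is \emph{broad} if it contains $s$-grids for all $s$; for $n=0$ this means that it is non-empty. By the product Ramsey theorem, the sets that are not broad form an ideal.

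By compactness, a type-definable set is broad exactly when all its definable supersets are. It then contains grids with rows of any prescribed small infinite sizes. A type is broad if all its formulas are, and $a$ is \emph{broad over $A$} if $\tp(a/A)$ is broad.

\begin{lemma}\label{L:broad}
\begin{enumerate}
\item If an $n$-tuple is broad over $A$, its dp-rank over $A$ is at least $n$. Each subtuple is broad over $A$ and the remaining coordinates.
\item A broad partial type extends to a broad global type that is invariant over a small set.
\item Let $q$ be a broad global $A$-invariant type. If $b\notin\acl(A)$ is a single element and $a\models q|Ab$, then $(b,a)$ is broad over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a grid of conjugates passing through the tuple. Its rows form an ict-pattern for the formulas $x_i=y$, and its slices give the second assertion.

(2) Take a grid of realizations, and the limit along an ultrafilter of broad subsets of it.

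(3) Let $J$ be an infinite set of $A$-conjugates of $b$, and $I$ a grid of realizations of $q|AJ$. By invariance, every point of $J\times I$ realizes $\tp(b,a/A)$.
\end{proof}

\begin{lemma}\label{L:count}
Let $q$ be a broad global $A$-invariant type. A definable set containing an infinite Morley sequence of $q$ over $A$ is broad.
\end{lemma}
\begin{proof}
We may assume that $q$ has $n\ge1$ variables. Suppose that $\varphi(\UU,c)$ contains the Morley sequence $a_1,a_2,\dots$ but no $s$-grid, where $s\ge2$. Choose $s$-grids $\Lambda_1,\dots,\Lambda_k$ such that $\Lambda_i$ consists of realizations of $q|A\Lambda_{<i}$.

Each tuple in $\Lambda_1\times\dots\times\Lambda_k$ is conjugate to $(a_1,\dots,a_k)$. So its $k$ entries lie in an instance of $\varphi$ that contains no $s$-grid. Such an instance misses a point of each $\Lambda_i$, and therefore accounts for at most $(s^n-1)^k$ of the $s^{nk}$ tuples. Hence $\varphi$ has at least $(1-s^{-n})^{-k}$ traces on a set of size $ks^n$. For large $k$ this contradicts Fact \ref{F:nip}(1).
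\end{proof}

\subsection{Charts and ranks}
A \emph{correspondence} is a definable $R\sub X\times Y$ whose two projections are finite-to-one. They need not be onto. We write $\dom R$ for its projection to $X$, and $R(Z)$ for the image in $Y$ of a set $Z\sub X$.

\begin{definition}\label{D:charts}
\begin{enumerate}
\item A definable set $X$ is \emph{$D$-coordinatized} if it is the domain of a correspondence $R\sub X\times D^m$ for some $m$.
\item A \emph{$D$-chart of length $n$} is a correspondence $R\sub X\times D^n$ with $R(X)$ broad.
\item A \emph{$D$-frame of length $n$} is a family $(x_\eta)_{\eta\in I}$, indexed by a countable grid $I\sub D^n$, such that all the pairs $(x_\eta,\eta)$ lie in one $D$-chart.
\item For a non-empty set $X$, the rank $r_D(X)$ is the supremum of the lengths of the $D$-frames contained in $X$.
\end{enumerate}
\end{definition}

The rank is invariant under automorphisms fixing $D$. A definable finite-to-one map sends frames to frames, and a product of frames is a frame. For definable $X$ and $Y$, the ideal property gives $r_D(X\cup Y)=\max\{r_D(X),r_D(Y)\}$.

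\begin{lemma}\label{L:rank}
Let $A\supseteq M$.
\begin{enumerate}
\item Let $X$ be $A$-type-definable. Then $r_D(X)\ge n$ if and only if, for some $B\supseteq A$, a point of $X$ is interalgebraic over $B$ with some $a\in D^n$ broad over $B$. In particular $r_D(X)\le\dpr(X)$.
\item Let $x\notin\acl(A)$ be interalgebraic with $(a_1,\dots,a_m)$ over $A$. Then for some $j$ the elements $x$ and $a_j$ are interalgebraic and non-algebraic over $Aa_{<j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $X$ contains a frame with chart $R$, then $R(X)$ is broad and type-definable, and Lemma \ref{L:broad}(1,2) applies. Conversely, interalgebraicity is witnessed by a correspondence, and conjugates of the point lying over a grid form a frame.

(2) Take the least $j$ with $x\in\acl(Aa_{\le j})$.
\end{proof}

By (2), an infinite $D$-coordinatized set carries a $D$-chart of length $1$. Applying (2) twice shows that if $D$ and $E$ are not foreign, there is an infinite correspondence contained in $D\times E$.

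An $M$-definable set carrying a chart of length $n$ carries an $M$-definable one. Given an $M$-definable chart $R$, move one of its frames into $M$, and take the limit of the pairs $(x_\eta,\eta)$ along an ultrafilter of broad sets. The result is a global type $p(x,u)\vdash R$, finitely satisfiable in $M$, whose restriction to $u$ is broad. We call it a \emph{limit type} of $R$.

\section{Infinitesimal subgroups}

In this section $D$ is fixed and $n=r_D(G)$. A subset of $G$ is \emph{heavy}, or \emph{$D$-heavy}, if it contains a $D$-frame of length $n$. The definable sets that are not heavy form an ideal, invariant under left and right translations.

\subsection{Straightening a grid}
The next lemma reduces statements about grids to statements about one coordinate. It will give existence, a characterization of $\nu_D(G)$, and commutation.

\begin{lemma}\label{L:straight}
Let $a\in D^m$ be broad over $B\supseteq M$, let $x\in\acl(Ba)$, and let $\sim$ be a $B$-invariant binary relation. Assume the following.
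\begin{itemize}
\item[$(*)$] Whenever $C\supseteq B$, $b\in D\setminus\acl(C)$ and $y\in\acl(Cb)$ realizes $\tp(x/B)$, there is $C'\supseteq C$ such that $b\notin\acl(C')$ and any two realizations of $\tp(y/C')$ are $\sim$-related.
\end{itemize}
Then there are a countable grid $I$ and elements $(x_\eta)_{\eta\in I}$ with $(x_\eta,\eta)\equiv_B(x,a)$, such that $x_\eta\sim x_{\eta'}$ whenever $\eta$ and $\eta'$ differ in exactly one coordinate.
\end{lemma}
\begin{proof}
Start with a grid of realizations of $\tp(a/B)$ whose rows satisfy
\[|I_1|>\dots>|I_m|>|B|+|\mathcal L|,\]
and choose $x_\eta$ with $(x_\eta,\eta)\equiv_B(x,a)$. We replace the rows one at a time. Suppose that the first $l-1$ rows are countable and that the conclusion holds in the first $l-1$ directions.

Let $C$ be the union of $B$ and all rows except $I_l$. By cardinality there is $b\in I_l\setminus\acl(C)$. Each $x_\eta$ in the slice $\eta_l=b$ lies in $\acl(Cb)$. Apply $(*)$ to these elements in turn, taking unions at limit stages. This gives one set $C'\supseteq C$ that works for all of them, with $b\notin\acl(C')$.

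Choose automorphisms $(\sigma_t)_{t<\omega}$ over $C'$ such that the $\sigma_t(b)$ are distinct. Replace $I_l$ by $\{\sigma_t(b):t<\omega\}$, and put $x_{\sigma_t(\eta)}=\sigma_t(x_\eta)$ for $\eta$ in the slice. The relations in the first $l-1$ directions persist because $\sim$ is invariant. Those in direction $l$ hold by the choice of $C'$.
\end{proof}

\subsection{Construction of $\nu_D(G)$}
We define
\[\nu_D(G)=\{g\in G: gX\cap X\text{ is heavy for every heavy $M$-definable }X\sub G\}.\]
This set contains $1$, is closed under inverses and is normalized by $G(M)$. It is not yet clear that it is a group, or type-definable, or heavy.

\begin{lemma}\label{L:split}
Let $X\sub G$ be heavy and $M$-definable, and let $g\in\nu_D(G)$. Then there is a heavy $M$-definable $Y\sub X$ such that $Y\setminus gX$ is not heavy.
\end{lemma}
\begin{proof}
By NIP there is a largest $k\ge0$ for which some $g_1,\dots,g_k\in G$ make all the sets
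\[X_w=\{x\in X: x\in g_iX\iff i\in w,\text{ for all }i\},\qquad w\sub\{1,\dots,k\},\]
heavy. Move the $g_i$ into $M$. Each $X_w\cap gX$ contains $X_w\cap gX_w$, so is heavy. By the maximality of $k$, some $X_w\setminus gX$ is not heavy.
\end{proof}

\begin{corollary}\label{C:group}
The set $\nu_D(G)$ is a subgroup. For each heavy $M$-definable $X$:
\begin{enumerate}
\item $g_1X\cap\dots\cap g_mX$ is heavy for all $g_1,\dots,g_m\in\nu_D(G)$;
\item $\nu_D(G)\sub\bigcup_{c\in G(M)}Xc$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{L:split} gives heavy $M$-definable sets $X=Y_0\supseteq\dots\supseteq Y_m$ such that no $Y_i\setminus g_iY_{i-1}$ is heavy. Then $Y_m\setminus\bigcap_i g_iX$ is not heavy, which proves (1). The case $m=2$ shows that $g_2^{-1}g_1\in\nu_D(G)$.

For (2), let $g\in\nu_D(G)$ and apply the lemma to $g^{-1}$. The resulting set $Y$ contains a frame of length $n$ that lies in $M$. This frame is not contained in $Y\setminus g^{-1}X$. So $gy\in X$ for some $y\in G(M)$.
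\end{proof}

Let $S$ be the set of $g\in G$ such that $R(g^{-1}\dom R)$ is broad for every $M$-definable chart $R\sub G\times D^n$. Containing an $s$-grid is a first order condition, so $S$ is $M$-type-definable. Every heavy $M$-definable set contains the domain of such a chart. Hence $1\in S\sub\nu_D(G)$.

\begin{lemma}\label{L:absorb}
Let $C\supseteq M$, $b\in D\setminus\acl(C)$ and $y\in G\cap\acl(Cb)$. There is $C'\supseteq C$ such that $b\notin\acl(C')$ and $y'y^{-1}\in S$ for every $y'\equiv_{C'}y$.
\end{lemma}
\begin{proof}
Taking the union of a chain, it suffices to treat one chart $R$ from the definition of $S$. Let $p$ be a limit type of $R$, and let $(x_i,a_i)_{i<\omega}$ be a Morley sequence of $p$ over $Cby$. Put $z_i=y^{-1}x_i$ and $C_i=Cz_{<i}$.

We show by induction that $b\notin\acl(C_i)$. Assume this for $i$. Since $(x_i,a_i)\models p|C_ib$, the tuple $(b,a_i)\in D^{n+1}$ is broad over $C_i$, by Lemma \ref{L:broad}(3). We have $z_i\in\acl(C_iba_i)$. If $b$ were algebraic over $C_iz_i$, then so would be $y$, $x_i$ and $a_i$. Then $z_i$ would be interalgebraic with $(b,a_i)$ over $C_i$, contradicting $r_D(G)=n$.

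Let $C'=\bigcup_iC_i$, let $y'\equiv_{C'}y$, and put $g=y'y^{-1}$. As $yz_i\in\dom R$, also $gx_i=y'z_i\in\dom R$ for all $i$. Thus $R(g^{-1}\dom R)$ contains every $a_i$. It is broad by Lemma \ref{L:count}.
\end{proof}

By invariance, the lemma gives $(*)$ for the relation $y'y^{-1}\in S$. Write $S^{[m]}$ for the set of products of $m$ elements of $S$. Lemma \ref{L:straight} now yields:

\begin{corollary}\label{C:coset}
Let $a\in D^m$ be broad over $B\supseteq M$, and let $x\in G\cap\acl(Ba)$. There are a countable grid $I$ and elements $(x_\eta)_{\eta\in I}$ such that $(x_\eta,\eta)\equiv_B(x,a)$ and $x_\eta x_{\eta'}^{-1}\in S^{[m]}\sub\nu_D(G)$ for all $\eta,\eta'\in I$.
\end{corollary}

\begin{theorem}\label{T:exist}
The group $\nu_D(G)$ is the least heavy $M$-type-definable subgroup of $G$, and
\[\nu_D(G)=\bigcap\{XX^{-1}:X\sub G\text{ heavy and $M$-definable}\}.\]
For each such $X$, finitely many sets $Xc$ with $c\in G(M)$ cover $\nu_D(G)$. In particular $\nu_D(G)$ lies in an $M$-definable $D$-coordinatized set.
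\end{theorem}
\begin{proof}
Apply Corollary \ref{C:coset} to a pair $(x,a)$ in an $M$-definable chart of length $n$, with $a$ broad over $M$. A right translate of the resulting frame lies in $\Pi=S^{[n]}$. So $\Pi$ is a heavy $M$-type-definable subset of $\nu_D(G)$. All its $M$-definable supersets are heavy, and compactness gives
\[\bigcap_XXX^{-1}\sub\Pi\Pi^{-1}\sub\nu_D(G)\sub\bigcap_XXX^{-1}.\]
Thus $\nu_D(G)$ is heavy and $M$-type-definable. If $H$ is any heavy $M$-type-definable subgroup, the same argument gives $\nu_D(G)\sub HH^{-1}=H$.

The finite cover comes from Corollary \ref{C:group}(2) and compactness. For the last assertion take $X$ to be the domain of a chart.
\end{proof}

\subsection{A characterization without ranks}

\begin{proposition}\label{P:criterion}
An $M$-type-definable subgroup $H\le G$ contains $\nu_D(G)$ if and only if every infinite $M$-definable $D$-coordinatized $Q\sub G$ meets some right coset of $H$ in an infinite set.
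\end{proposition}
\begin{proof}
Such a set $Q$ carries a chart of length $1$. By Corollary \ref{C:coset} it meets a right coset of $\nu_D(G)$ in an infinite set. This proves one direction.

For the converse we check $(*)$ for the relation $Hy=Hy'$. Lemma \ref{L:straight} then puts a frame of length $n$ in one coset of $H$. So $H$ is heavy, and Theorem \ref{T:exist} applies.

Let $C\supseteq M$, $b\in D\setminus\acl(C)$ and $y\in G\cap\acl(Cb)$. If $b\notin\acl(Cz)$ for some $z\in Hy$, then $C'=Cz$ works. Suppose there is no such $z$. Then $y$ is interalgebraic with $b$ over $C$, and $y\in\acl(Cz)$ for all $z\in Hy$. The latter property passes to all realizations of $q=\tp(y/C)$. So every realization of $q$ in $Hy$ is algebraic over $Cy$. These realizations form a type-definable set, so there are fewer than $s$ of them for some finite $s$.

By conjugation, no right coset of $H$ contains $s$ realizations of $q$. By compactness there are $Q\in q$ and an $M$-definable $W\supseteq H$ such that no distinct $y_1,\dots,y_s\in Q$ satisfy $y_iy_j^{-1}\in W$ for all $i,j$. Since $y$ is interalgebraic with $b$, the set $Q$ is infinite and may be taken $D$-coordinatized. Moving its parameters into $M$ contradicts the hypothesis.
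\end{proof}

\begin{corollary}\label{C:formal}
\begin{enumerate}
\item Suppose that every infinite $M$-definable $D$-coordinatized subset of $G$ has an infinite $E$-coordinatized subset. Then $\nu_D(G)\sub\nu_E(G)$.
\item If the set $\nu_{D_1}(G)\cdots\nu_{D_l}(G)$ is a subgroup, it equals $\nu_{D_1\sqcup\dots\sqcup D_l}(G)$.
\item If $f:G\to G'$ is an $M$-definable homomorphism of groups of finite dp-rank, then $f(\nu_D(G))\sub\nu_D(G')$. Consequently $\nu_D(G\times G')=\nu_D(G)\times\nu_D(G')$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The subset may be taken $M$-definable. Apply Proposition \ref{P:criterion} to $H=\nu_E(G)$.

(2) Let $D=\bigsqcup_i D_i$. The product is $M$-type-definable, and lies in $\nu_D(G)$ by (1). An infinite $D$-coordinatized set carries a chart of length $1$, so it has an infinite $D_i$-coordinatized subset for some $i$. Proposition \ref{P:criterion} gives the other inclusion.

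(3) Apply the proposition to $H=f^{-1}(\nu_D(G'))$. Either $f$ has an infinite fiber on $Q$, or $f(Q)$ is infinite and $D$-coordinatized. In both cases $Q$ meets a coset of $H$ in an infinite set. For products, use the projections and the inclusions of the factors.
\end{proof}

\section{Commutation of the infinitesimal subgroups}

We now compare the subgroups attached to foreign sets. We first find two commuting frames, and then enlarge them to commuting definable subgroups.

\begin{proposition}\label{P:commute}
If $D$ and $E$ are foreign, then $\nu_D(G)$ and $\nu_E(G)$ commute elementwise.
\end{proposition}
\begin{proof}
Let $\Lambda\sub\nu_D(G)$ be a $D$-frame of length $r_D(G)$, and let $W\supseteq\nu_D(G)$ be $D$-coordinatized by an $M$-definable correspondence. Let $p$ be a limit type of an $M$-definable $E$-chart in $G$ of length $r_E(G)$. Put $B=M\Lambda$, and let $(h,a)\models p|B$.

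For $g\in\Lambda$ and $c\in G(M)$ we have $cgc^{-1}\in\nu_D(G)\sub W$. As $p$ is finitely satisfiable in $M$, it follows that $hgh^{-1}\in W$ for all $g\in\Lambda$.

We check $(*)$, with $E$ in place of $D$, for the equivalence relation $y^{-1}y'\in C_G(\Lambda)$. Let $C\supseteq B$ and $b\in E\setminus\acl(C)$, and let $y\in\acl(Cb)$ satisfy $y\equiv_Bh$. Put
\[C'=C\cup\{ygy^{-1}:g\in\Lambda\}.\]
All $C'$-conjugates of $y$ are equivalent. The added elements lie in $W\cap\acl(Cb)$. So if $b\in\acl(C')$, then $b$ is interalgebraic over $C$ with a tuple from $W$, and hence with a tuple from $D$. Foreignness excludes this.

Lemma \ref{L:straight} gives an $E$-frame of length $r_E(G)$ in one left coset of $C_G(\Lambda)$. Translating, we get such a frame $\Lambda'\sub C_G(\Lambda)$.

By Fact \ref{F:nip}(2) there is $d$ such that for each finite $F\sub\Lambda$ some $c\in G^d$ satisfies $C_G(c)=C_G(F)$. For this $c$ we have $\Lambda'\sub C_G(c)$ and $F\sub C_G(C_G(c))$. By compactness there is $c\in G^d$ with
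\[\Lambda'\sub C_G(c)\quad\text{and}\quad\Lambda\sub C_G(C_G(c)).\]
Thus $C_G(c)$ is $E$-heavy and its centralizer is $D$-heavy. This remains true after moving $c$ into $M$. By Theorem \ref{T:exist} we then have $\nu_E(G)\sub C_G(c)$ and $\nu_D(G)\sub C_G(C_G(c))$.
\end{proof}

\begin{proposition}\label{P:product}
Let $D_1,\dots,D_l$ be pairwise foreign, with disjoint union $D$. Multiplication is a surjective homomorphism
\[\nu_{D_1}(G)\times\dots\times\nu_{D_l}(G)\longrightarrow\nu_D(G).\]
Its kernel is finite and contained in $G(M)^l$. Moreover $\sum_ir_{D_i}(G)\le\dpr(G)$.
\end{proposition}
\begin{proof}
The first assertion follows from Proposition \ref{P:commute} and Corollary \ref{C:formal}(2).

We treat the kernel by induction on $l$, the case $l=1$ being trivial. Let $(g_1,\dots,g_l)$ lie in it. By induction $g_1$ is interalgebraic with $(g_2,\dots,g_l)$ over $M$. By Theorem \ref{T:exist} each $g_i$ is interalgebraic over $M$ with a tuple from $D_i$. If $g_1\notin M$, Lemma \ref{L:rank}(2) shows that $D_1$ is not foreign to some $D_j$ with $j>1$. So $g_1$, and hence every $g_i$, lies in $M$. A type-definable subset of $M$ is finite.

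By compactness, multiplication is finite-to-one on a product of definable supersets of the $\nu_{D_i}(G)$. It sends a product of frames to a $D$-frame, so $\sum_ir_{D_i}(G)\le r_D(G)\le\dpr(G)$.
\end{proof}

\section{The main theorem}\label{S:main}

It remains to find, inside $G$ itself, sets that play the role of the distinguished sorts.

\begin{proof}[Proof of Theorem \ref{T:main}]
Parts (1) and (2) are Theorem \ref{T:exist} and Proposition \ref{P:product}. We write $\nu_D$ for $\nu_D(G)$.

Call an infinite $M$-definable $Q\sub G$ \emph{homogeneous} if $r_{Q'}(G)=r_Q(G)$ for every infinite $M$-definable $Q'\sub Q$. Every infinite $M$-definable subset of $G$ contains a homogeneous set: choose an infinite $M$-definable subset $Q$ with $r_Q(G)$ least. The identity chart shows that $r_Q(G)\ge1$, so $\nu_Q$ is infinite.

If $Q$ is homogeneous and $Q'\sub Q$ is infinite and $M$-definable, then $\nu_{Q'}=\nu_Q$. Indeed, $\nu_{Q'}\sub\nu_Q$ by Corollary \ref{C:formal}(1), and $\nu_{Q'}$ is $Q$-heavy because a $Q'$-frame is a $Q$-frame. Two homogeneous sets that are not foreign have infinite $M$-definable subsets coordinatizing each other. By Corollary \ref{C:formal}(1) again, they give the same subgroup.

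By Proposition \ref{P:product}, a family of pairwise foreign homogeneous sets has at most $\dpr(G)$ members. Choose a maximal such family $Q_1,\dots,Q_k$, and put $\mu_i=\nu_{Q_i}$. The product of the $\mu_i$ is almost direct, and every homogeneous set gives one of the $\mu_i$.

Now let $D$ be arbitrary, and let $H$ be the product of those $\mu_i$ that lie in $\nu_D$. Let $X\sub G$ be infinite, $M$-definable and $D$-coordinatized, and let $Q\sub X$ be homogeneous. Then $\nu_Q\sub\nu_D$ by Corollary \ref{C:formal}(1), so $\nu_Q\sub H$. By Proposition \ref{P:criterion}, the set $Q$ meets a right coset of $H$ in an infinite set, and hence so does $X$. The same proposition now gives $\nu_D=H$.

Distinct $\mu_i$ are infinite with finite intersection, so they are exactly the minimal non-trivial groups of the form $\nu_D$. This proves (3). Each $\mu_i$ lies in $\nu_G(G)$, so $\nu(G)=\nu_G(G)$. Part (4) is Proposition \ref{P:criterion} for $D=G$.
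\end{proof}

\begin{example}\label{E:central}
Let $F_1,F_2$ be algebraically closed fields of characteristic $0$ with no structure connecting them, so that they are foreign. Put
\[G=(F_1^\times\times F_2^\times)/\langle(-1,-1)\rangle.\]
Heavy definable subsets of $F_i^\times$ are cofinite, so $\nu_{F_i}(F_i^\times)=F_i^\times$. By Corollary \ref{C:formal}(3), both groups $\nu_{F_i}(G)$ contain the class of $(-1,1)$. Thus the finite kernel in Theorem \ref{T:main} can be non-trivial, even in a dp-minimal structure.
\end{example}

\section{Dp-minimal valued fields}

To deduce Theorem \ref{T:valued} we must compare $r_D$ with dp-rank, and replace correspondences by functions. The first step uses only that $D$ is a dp-minimal group.

\subsection{Dp-rank in dp-minimal groups}

\begin{lemma}\label{L:germs}
Let $D$ be a dp-minimal group, $(X_e)_e$ an $M$-definable family of subsets of $D$, and $a\in D$. Suppose that $(e_i)_{i<\omega}$ is indiscernible over $Ma$ and that $a\in X_{e_i}\setminus\acl(Me_i)$. Then $\bigcap_iX_{e_i}$ is infinite.
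\end{lemma}
\begin{proof}
Otherwise there are $k,s$ such that any $k$ of the sets $X_{e_i}$ have at most $s$ common points. Let $I_i$ be an infinite set of conjugates of $a$ over $Me_i$, and let $B$ contain $M$, $a$, and all the $e_i$ and $I_i$. Apply Fact \ref{F:nip}(3) to $\tp(a,(e_i)_i/M)$, and let $(a',(e'_j)_j)$ realize the resulting type $p$ over $B$.

Fix $i,j$. First, $a'\notin\acl(Be'_j)$. Indeed, suppose that $\varphi(a',e'_j,d)$ holds with $d\in B$, where $\varphi(x,y,z)$ has boundedly many solutions in $x$ for all $y,z$. Infinitely many conjugates of $a'$ over $Me'_j$ then witness that $\varphi(a',e'_j,z)$ divides over $M$. This contradicts the choice of $p$.

Let $J$ be an infinite set of conjugates of $a'$ over $Be'_j$, and put $A=Me_ie'_j$. For $(u,u')\in I_i\times J$ we have $(u,u')\equiv_A(u,a')\equiv_A(a,a')$, the second equivalence by invariance of $p$. So $(a,a')$ is broad over $A$, and has dp-rank $2$. It is therefore not algebraic over $A$ and the single element $a^{-1}a'$ of $D$. Hence infinitely many $(u,u')\in X_{e_i}\times X_{e'_j}$ satisfy $u^{-1}u'=a^{-1}a'$, that is, $ua^{-1}=u'a'^{-1}$.

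We thus have two rows of sets, $X_{e_i}a^{-1}$ and $X_{e'_j}a'^{-1}$. Any $k$ sets in one row have at most $s$ common points, while any two sets from different rows have infinite intersection. By Ramsey and compactness there are two such rows whose parameters are mutually indiscernible over $M$. Take a point that lies in one set of each row and is not algebraic over $M$ and all the parameters. It lies in fewer than $k$ sets of each row. So neither row is indiscernible over $M$ and this point, contradicting dp-minimality.
\end{proof}

\begin{proposition}\label{P:algebraic}
Let $D_1,\dots,D_n$ be dp-minimal groups, $a_i\in D_i$ and $A\supseteq M$. If no $a_i$ is algebraic over $A$ and the others, then $(a_1,\dots,a_n)$ is broad over $A$.
\end{proposition}
\begin{proof}
We use induction, the case $n\le1$ being clear. By induction $c=(a_2,\dots,a_n)$ is broad over $Aa_1$. Extend its type to a broad global type $q$, invariant over some $B\supseteq Aa_1$. Let $(c_i)_{i<\omega}$ be a Morley sequence of $q$ over $B$.

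Let $\varphi(x,y,d)\in\tp(a_1,c/A)$. Lemma \ref{L:germs}, with $e_i=c_id$, gives an infinite $J\sub D_1$ such that $\varphi(b,c_i,d)$ holds for all $b\in J$ and all $i$. By Lemma \ref{L:count}, the formula $\bigwedge_{b\in F}\varphi(b,y,d)$ is broad for each finite $F\sub J$. So $\varphi(x,y,d)$ is broad.
\end{proof}

\begin{corollary}\label{C:dprank}
Let $D$ be a finite disjoint union of dp-minimal groups. If $X$ is a non-empty type-definable subset of a $D$-coordinatized set, then $r_D(X)=\dpr(X)$.
\end{corollary}
\begin{proof}
Let everything be defined over $A\supseteq M$, and let $x\in X$. Take a tuple from $D$, of least length $m$, interalgebraic with $x$ over $A$. It is broad by Proposition \ref{P:algebraic}. With subadditivity this gives $\dpr(x/A)\le m\le r_D(X)$. The other inequality is Lemma \ref{L:rank}(1).
\end{proof}

\begin{lemma}\label{L:translate}
Let $D$ be an infinite dp-minimal group.
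\begin{enumerate}
\item If $V\sub D$ is infinite and $P\sub D^n$ is broad, both definable, then some right translate of $V^n$ meets $P$ in a broad set.
\item If $E$ is a dp-minimal group that is not foreign to $D$, then $\nu_D(G)=\nu_E(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Move the parameters into $M$. As $r_D(D^n)=n$, the set $V^n$ is heavy in the group $D^n$. Corollary \ref{C:coset}, with $x=a$, gives a grid in $P$ lying in one right coset of $\nu_D(D^n)$. Finitely many right translates of $V^n$ cover this coset, by Theorem \ref{T:exist}.

(2) Some infinite definable $V\sub D$ is $E$-coordinatized. An infinite $D$-coordinatized set carries a chart of length $1$, and by (1) the image of this chart meets a translate of $V$ in an infinite set. So Corollary \ref{C:formal}(1) gives $\nu_D(G)\sub\nu_E(G)$. The other inclusion is symmetric.
\end{proof}

\subsection{The distinguished sorts}
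Let $M=\CK^{\mathrm{eq}}$, with $\CK$ as in Theorem \ref{T:valued}, and let $v$ be the valuation. The theory is NIP and all definable sets have finite dp-rank. Each distinguished sort is an image of a subset of $K$, so it is a dp-minimal group. If $\bk$ is finite then $\nu_{\bk}(G)$ is trivial, and we ignore this sort. For $\gamma\le0$ put
\[U_\gamma=\{x\in K:v(x)\ge\gamma\}/\CO\ \le\ K/\CO.\]

\begin{lemma}\label{L:function}
For each distinguished sort $D$, some $D$-heavy $M$-definable subset of $G$ is almost strongly internal to $D$.
\end{lemma}
\begin{proof}
Let $R\sub G\times D^n$ be an $M$-definable chart with $n=r_D(G)$. We may use extra parameters and move them into $M$ at the end.

If $D$ is $K$ or $\bk$, send $x\in\dom R$ to a code for the finite set $R(x)$, given by symmetric functions. If $D=\Gamma$, send $x$ to the lexicographic minimum of $R(x)$. These maps are finite-to-one.

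Let $D=K/\CO$. Suppose first that $\Gamma$ has a least positive element $1$ and that $\bk$ is infinite. By Lemma \ref{L:translate}(1) we can restrict $R$ to a coset of $U_{-1}^n$. As $U_{-1}$ is in definable bijection with $\bk$, we conclude as before.

In the remaining cases, the set $\Delta=\{\gamma\le0:U_\gamma\text{ is finite}\}$ is $\{0\}$ if $\Gamma$ is dense, and is $\{0,-1,-2,\dots\}$ otherwise. Choose a frame of $R$ whose pairs $(x_\eta,\eta)$ are all conjugate over $M$. Consider the countably many differences $u-\eta$ with $u\in R(x_\eta)$. By conjugacy, those lying in $\bigcup_{\delta\in\Delta}U_\delta^n$ all lie in a single $U_\delta^n$ with $\delta\in\Delta$. By compactness there is $\gamma<\Delta$ such that none of the others lies in $U_\gamma^n$. Therefore
\[\{(x,u)\in R:R(x)\cap(u+U_\gamma^n)\sub u+U_\delta^n\}\]
is a chart. Since $U_\gamma$ is infinite, we can restrict it to a chart $R'$ whose image lies in one coset of $U_\gamma^n$. Each $R'(x)$ then lies in one coset of the finite group $U_\delta^n$. This group is the kernel of multiplication by any $t$ with $v(t)=-\delta$. So $x\mapsto tu$, for $u\in R'(x)$, is a well-defined finite-to-one map on $\dom R'$.
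\end{proof}

\begin{proof}[Proof of Theorem \ref{T:valued}(1)--(3)]
(1) By Lemma \ref{L:function} and the finite cover in Theorem \ref{T:exist}, the group $\nu_D(G)$ lies in an $M$-definable set almost strongly internal to $D$. Such sets are $D$-coordinatized, so Corollary \ref{C:dprank} gives
\[\adrk(G)=r_D(G)=\dpr(\nu_D(G)).\]
By the same corollary, a type-definable subgroup of this dp-rank that is almost strongly internal to $D$ is heavy. It therefore contains $\nu_D(G)$.

(2) Choose a maximal pairwise foreign family of distinguished sorts. By Lemma \ref{L:translate}(2), every other distinguished sort gives the same subgroup as some member of the family. Apply Proposition \ref{P:product}.

(3) By Proposition \ref{P:product}, it suffices to show that no $\nu_D(G)$ contains an element $g\in G(M)$ of finite order greater than $1$.

Every definable set has a definable linear order; compare \cite{Mellor}. Indeed, order the definable subsets of $K^m$ by induction on $m$, starting from $\emptyset<K^0$. Put $Z<Z'$ if $Z_t<Z'_t$ for all $t$ in a non-empty initial segment of $\{t\in K:Z_t\ne Z'_t\}$. Given finitely many sets, weak o-minimality splits $K$ into finitely many convex pieces on which all comparisons of their fibers are constant. So this is a lexicographic linear order. It is definable in families, and thus orders the classes of any definable equivalence relation.

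Let $Y$ be the set of least elements of the cosets $\langle g\rangle x$. Finitely many translates of $Y$ cover $G$, so $Y$ is heavy. As $g\notin YY^{-1}$, we get $g\notin\nu_D(G)$.
\end{proof}

\begin{example}\label{E:valued}
(1) Let $\CK\equiv\mathbb C((t))$, which is dp-minimal \cite{CS}. Here $U_{-1}\cong\bk$, so $\nu_{\bk}(G)=\nu_{K/\CO}(G)$ for all $G$. For $G=\mathrm{SL}_2(\bk)$ the heavy definable sets are the Zariski dense ones, and both groups equal $G$. So they do not commute.

(2) Expand an algebraically closed valued field $(K,w)$ by a proper non-trivial coarsening $v$, and view the result as an expansion of $(K,v)$. The coarsening is externally definable. By Shelah's expansion theorem \cite[Chapter 3]{Sbook}, the theory is dp-minimal and the residue field of $w$ remains strongly minimal. Let $G$ be the additive group of that field.

Each distinguished sort $D$ of $v$ has a non-discrete Hausdorff group topology with a definable basis. Given an infinite definable $Y\sub D$, choose a neighborhood $V$ of $0$ so small that no translate of $V$ contains two points of a fixed countably infinite subset of $Y$. By Lemma \ref{L:translate}(1), some translate of $V$ splits $Y$ into two infinite sets. Thus $D$ has no strongly minimal subset, and so is foreign to $G$. All four groups $\nu_D(G)$ are trivial, although $\nu(G)=G$.
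\end{example}

\subsection{Algebraically closed valued fields}
Now let $\CK$ be a pure algebraically closed valued field. We use quantifier elimination, and Holly's theorem that a definable subset of $K$ is a Boolean combination of a canonical finite set of balls \cite{Holly}. Points count as balls here. For a model $N$ we also write $N$ for its field sort.

The sorts $K$, $\Gamma$ and $K/\CO$ are Hausdorff topological groups, where in $K/\CO$ the basic neighborhoods of $0$ are the $U_\gamma$ with $\gamma<0$. In each of them, definable subsets have finite boundary.

For $a\in\Gamma^n$, and for $a=c^0+\CO^n\in(K/\CO)^n$, let $v_a$ be the Gauss valuation on $\UU(t_1,\dots,t_n)$ given respectively by
\[v_a\Big(\sum_\alpha\lambda_\alpha t^\alpha\Big)=\min_\alpha\big(v(\lambda_\alpha)+\alpha\cdot a\big),\qquad
v_a\Big(\sum_\alpha\lambda_\alpha(t-c^0)^\alpha\Big)=\min_\alpha v(\lambda_\alpha).\]
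It determines a global type $p_a$ whose realizations map to $a$. We have $\sigma(p_a)=p_{\sigma(a)}$ for all automorphisms $\sigma$.

\begin{lemma}\label{L:sorts}
The four distinguished sorts are pairwise foreign. Every infinite $M$-definable set has an infinite subset coordinatized by one of them.
\end{lemma}
\begin{proof}
Suppose that non-algebraic elements $d,e$ of two different distinguished sorts are interalgebraic over a model $N$. If $d\in K$, lift $e$ to some $c\in K\setminus\acl(Ne)$. Then $d\in\acl(Nc)$, and exchange in $K$ gives $c\in\acl(Nd)=\acl(Ne)$, a contradiction. The sort $\bk$ is strongly minimal, while $\Gamma$ and $K/\CO$ have no strongly minimal subset. So $\bk$ is foreign to both.

In the remaining case there is a definable finite-to-one map from a coset of some $U_\gamma$, $\gamma<0$, to $\Gamma$. View it as a function on a closed ball in $K$. It is constant on the generic type of that ball, because this type does not enlarge the value group. But the generic type meets infinitely many cosets of $\CO$, a contradiction.

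The second assertion is proved as in \cite[Proposition 5.5]{HHPfields}. Take a point $x\notin M$ of the set, and add the coordinates of a representative of $x$ to $M$ one at a time. We find $A\supseteq M$ and $c\in K$ with $x\in\acl(Ac)\setminus\acl(A)$. Choose a formula $\varphi$ over $A$ such that $\varphi(x,c)$ holds and all the sets $\varphi(\UU,c')$ are finite. Over $A$, the element $x$ is interalgebraic with the code of $\varphi(x,K)$, and hence with a finite tuple of balls.

In this tuple, precede each ball of finite radius by its radius, and then by the closed ball of that radius containing it. By Lemma \ref{L:rank}(2), over a larger base $x$ is non-algebraic and interalgebraic with a single entry. That entry is a point of $K$, a point of $\Gamma$, a closed ball whose radius is in the base, or a maximal open subball of a closed ball in the base. In the last two cases it ranges over a definable copy of $K/\CO$ or of $\bk$.
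\end{proof}

In \cite{HHP} directness is deduced from torsion-freeness, which fails in positive residue characteristic. We show instead that finite covers of three of the sorts split locally. The lemma is a form of the familiar fact that a cover which splits over a Gauss point splits near it.

\begin{lemma}\label{L:cover}
Let $D$ be $K$, $\Gamma$ or $K/\CO$. Let $a\in D^n$ be broad over $M$, and let $e\in\acl(Ma)$ be any imaginary. Then there is a model $N\supseteq M$ such that $a$ is broad over $N$ and $e\in\dcl(Na)$.
\end{lemma}
\begin{proof}
We first observe the following.
\begin{itemize}
\item[$(\dagger)$] For each model $N'\supseteq Ma$ there is $a'\equiv_Ma$, broad over $N'$, such that $a'-a$ lies in every $N'$-definable neighborhood of $0$.
\end{itemize}
Indeed, choose models $N'=N_0\prec\dots\prec N_n$ and infinite sets $J_i\sub D(N_i)$ of elements infinitesimal over $N_{i-1}$. Since boundaries are finite, changing one coordinate at a time shows that $a+\varepsilon\equiv_Ma$ for all $\varepsilon\in\prod_iJ_i$. So the required conditions on $a'$ form a broad partial type, and Lemma \ref{L:broad}(2) gives $(\dagger)$.

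If $D=K$ put $c=a$; otherwise let $c\models p_a|Ma$. The algebraic closure of $M(c)$ is a model. So $e\in\dcl(Mcd)$ for some $d$ generating a finite Galois extension of $M(c)$.

\smallskip
\noindent\textbf{Case 1: $D=K$.} Take any model $N'\supseteq Ma$ and $a'$ as in $(\dagger)$, and choose $(a',d',e')\equiv_M(a,d,e)$. By continuity of roots, $d'$ is the only root of its minimal polynomial over $M(a')$ in some $N'$-definable ball. So $e'\in\dcl(N'a')$. A conjugate of $N'$ is as required.

\smallskip
\noindent\textbf{Case 2: $D=\Gamma$ or $D=K/\CO$.} Call a model $N\supseteq M$ \emph{admissible} if $a$ is broad over $N$ and $c\models p_a|Na$. The model $M$ is admissible. Choose an admissible $N$ for which the number $m$ of conjugates of $d$ over $Nc$ is least. Choose a model $N'\supseteq Na$ with $c\models p_a|N'$, and let $m'\le m$ be the number of conjugates of $d$ over $N'c$. By quantifier elimination, $m'$ is the order of the decomposition group $Z$ of $N'(c,d)/N'(c)$.

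We claim that $m'=m$. By weak approximation for the extensions of a valuation to a finite extension field \cite[\S3.2]{EP}, there is $\theta\in N'(c,d)$ with $v(\theta)=0$ and $v(\sigma\theta)>0$ for all Galois automorphisms $\sigma\notin Z$. The value group of $N'(c,d)$ is $\Gamma(N')$. After scaling by an element of $N'$, we therefore have
\[v(\sigma\theta)<0\ \text{ for }\sigma\in Z,\qquad v(\sigma\theta)>0\ \text{ for }\sigma\notin Z.\]
Write the $j$th elementary symmetric function of the $\sigma\theta$ as $F_j(c)$, with $F_j\in N'(t)$ and $F_0=1$. Then $v_a(F_{m'})<v_a(F_j)$ for all $j\ne m'$.

Take $a'$ as in $(\dagger)$, and let $c'\models p_{a'}|N'a'$. For non-zero $F\in N'(t)$, the difference $v_{a'}(F)-v_a(F)$ is infinitesimal over $\Gamma(N')$. This is immediate for $\Gamma$, and follows from Taylor expansion for $K/\CO$. So the strict inequalities above also hold for $v_{a'}$.

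Let $\tau$ be an automorphism over $M$ with $\tau(a,c)=(a',c')$, and put $d'=\tau(d)$. Each of $c,c'$ is algebraically independent over $N'$, and $M$ is algebraically closed. By linear disjointness, $\tau|M(c,d)$ extends to an isomorphism of fields $N'(c,d)\to N'(c',d')$ over $N'$. Let $\theta'$ be the image of $\theta$. The symmetric functions of its Galois conjugates are the $F_j(c')$.

By the Newton polygon, exactly $m'$ Galois automorphisms $\sigma$ satisfy $v(\sigma\theta')<0$. They form a non-empty union of cosets of the decomposition group of $N'(c',d')/N'(c')$. So $d'$ has at most $m'$ conjugates over $N'c'$. As $\tau^{-1}(N')$ is admissible, we get $m\le m'$, proving the claim.

Thus $d$ has the same conjugates over $Nc$ as over $N'c$. Since $e$ lies in both $N'$ and $\dcl(Mcd)$, it follows that $e=\psi(c)$ for some $N$-definable function $\psi$. The formula $\psi(t)=e$ belongs to $p_a$, which is fixed by all automorphisms over $Na$. Hence $e\in\dcl(Na)$.
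\end{proof}

\begin{proof}[Proof of Theorem \ref{T:valued}(4)]
By Lemma \ref{L:sorts}, Corollary \ref{C:formal}(1) and Proposition \ref{P:product}, the group $\nu(G)$ is the almost direct product of the four groups, with kernel inside $G(M)^4$. It suffices to show that $\nu_D(G)\cap G(M)=\{1\}$ for $D\in\{K,\Gamma,K/\CO\}$.

Let $g\in G(M)\setminus\{1\}$ and $n=r_D(G)$. Applying Lemma \ref{L:cover} to a point of a chart, we obtain a broad definable $P\sub D^n$ and a definable finite-to-one map $f:P\to G$. For $u\in P$, the set $f^{-1}(gf(u))$ is finite and omits $u$. By compactness there is a definable neighborhood $V$ of $0$ in $D$ such that
\[f^{-1}(gf(u))\cap\big(u+(V-V)^n\big)=\emptyset\]
for all $u$ in a fixed countable grid in $P$. So the set of $u\in P$ with this property is broad. By Lemma \ref{L:translate}(1), it meets a translate of $V^n$ in a broad set $P'$.

The set $Y=f(P')$ is heavy and $gY\cap Y=\emptyset$. Moving its parameters into $M$ while fixing $g$, we conclude that $g\notin\nu_D(G)$.
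\end{proof}

The last two proofs use the purity of the field, and we do not know the answer to the following.

\begin{question}
Is the product in Theorem \ref{T:valued}(2) direct in every dp-minimal expansion of a valued field?
\end{question}

\section{Infinitesimals of definable subgroups}

We return to an arbitrary NIP structure $M$. In \cite[\S7.2]{HHP} the finite index statement below is proved for each distinguished sort separately, and is asked for the product of the four groups. By Corollary \ref{C:formal}(2), that product is $\nu_D(G)$ for $D$ the disjoint union of the four sorts. So the answer is positive, in all dp-minimal valued fields.

\begin{proposition}
Let $D$ be a finite disjoint union of dp-minimal groups, and let $H\le G$ be $M$-definable. Then $\nu_D(H)$ is a subgroup of finite index in $\nu_D(G)\cap H$.
\end{proposition}
\begin{proof}
The inclusion is Corollary \ref{C:formal}(3). Let $n=r_D(G)$, and let $x\in G$ be interalgebraic over $M$ with some $a\in D^n$ broad over $M$. Let $e$ be the code of $Hx$, and let $a'$ be a minimal subtuple of $a$ with $a\sub\acl(Mea')$.

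By Proposition \ref{P:algebraic}, the tuple $a'$ is broad over $Me$. It is interalgebraic with $x$ over $Me$, so $|a'|\le r_D(Hx)=r_D(H)$. Over $Ma'$, the remaining coordinates of $a$ are broad and interalgebraic with $x$, and $x\in\acl(Ma'e)$. Hence there is a definable set $Y$ with $r_D(Y)\ge n-r_D(H)$ that meets each right coset of $H$ in at most $m$ points, for some finite $m$. Move its parameters into $M$.

Let $V$ be $M$-definable with $\nu_D(H)\sub V\sub H$. Multiplication is finite-to-one on $V\times Y$, so $VY$ is heavy in $G$. Take $h_0,\dots,h_m\in\nu_D(G)\cap H$. By Corollary \ref{C:group}(1), there are $v_i\in V$ and $y_i\in Y$ such that all the products $h_iv_iy_i$ are equal. The $y_i$ lie in one right coset of $H$, so $y_i=y_j$ for some $i\ne j$. Then $h_j^{-1}h_i\in VV^{-1}$.

The sets $V$ are closed under finite intersections, so one pair $i\ne j$ works for all $V$. For this pair $h_j^{-1}h_i\in\nu_D(H)$. The index is therefore at most $m$.
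\end{proof}

\end{document}
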